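# A short proof of the quiver presentation of localized affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denomme presented the localized affine and degenerate affine Hecke algebras of arbitrary type as quiver Hecke algebras. We give a short proof, valid over any field and for unequal parameters. It needs no basis theorem or faithful representation for the quiver Hecke algebra, and it computes no deformed braid relation. We also show that the printed statement needs a correction at "exceptional" weights, and we supply one. The gradings in the degenerate case follow.

## 1. Introduction

### Known results

Brundan–Kleshchev [BK] and Rouquier [R] identified quotients and localizations of affine Hecke algebras of type $A$ with those of quiver Hecke algebras. Webster [We] and Kong–Li [KL1] gave shorter proofs in type $A$. For types $B$ and $D$ see [VV, PW].

Denomme [Den, Theorem 3.1.1] stated the isomorphism for every simply connected root datum and arbitrary parameters, and deduced a grading in the degenerate case. His proof lists the non-parabolic orbits in rank two and derives deformed braid relations. It then proves a PBW theorem, using an induction on words and a faithful representation whose construction requires case analysis in rank three.

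There is further work in arbitrary type.

- Sauter [S] and Liu [Liu] prove basis theorems for related operator algebras.
- Kong and Li [KL2, KL3] obtain presentations by computing the deformed braid relations. The table for $G_2$ in [KL3] has seventeen nonzero cases.
- Li [Li] deduces presentations from earlier PBW theorems by descent. In uncompleted multiplicative coordinates his general theorem covers simply laced types.

Every proof I know either establishes a spanning or basis theorem on the quiver side, or checks the Hecke braid relations case by case.

### What is new

**The proof (§3) does neither.** The change of generators $T=a+br$ is invertible, so the task is to show that the elements $t=a+br$ of the quiver algebra satisfy the Hecke relations. Linear independence of the usual elements $T_w$ forces the rank-one relations. It also forces the braid defect $D$ to vanish at one weight of each dihedral orbit. The elementary identity
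$$Dt+t'D=(q-1)D$$
then spreads this vanishing over the orbit. The only inputs are the classical relations of the Demazure and Demazure–Lusztig operators and the standard basis of the finite Hecke algebra. Denomme uses these too.

**The statement is corrected (§4).** As printed, Denomme's theorem is false for $\mathrm{Sp}_6$. Theorem 1 below has no exceptions. It implies the printed theorem whenever that is true, and a small change of definition repairs the printed theorem whenever its formula makes sense.

Section 5 derives the graded consequences.

Several devices are borrowed. The skew group ring model comes from Lusztig [Lu], and presentations modulo torsion from Rouquier [R]. The Yang–Baxter form of a braid relation follows Cherednik [Ch]. Section 3.3 uses the familiar regular embedding of a root datum.

## 2. Statement

### 2.1. Coefficients

Let $k$ be a field and $(X,Y,R,\check R,\Pi)$ a reduced root datum with Weyl group $W$. Assume that the simple coroots extend to a basis of $Y$. This covers simply connected semisimple data and $GL_n$.

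Fix $h\in k$ and a $W$-invariant function $c:R\to k^\times$, and put $q_\gamma=1+hc_\gamma$. Define
$$A=k[X],\quad p_\gamma=\frac{1-e^{-\gamma}}h\quad(h\ne0),\qquad\qquad A=S(X\otimes k),\quad p_\gamma=\gamma\quad(h=0).$$
Until §3.3 we assume that all $p_\gamma\neq0$. This can fail only when $h=0$ and $\operatorname{char}k=2$. Put
$$K=\operatorname{Frac}A,\qquad \partial_\gamma=p_\gamma^{-1}(1-s_\gamma),\qquad \zeta_\gamma=q_\gamma-c_\gamma/p_\gamma\in K^\times .$$
In Denomme's notation, $h=h_0$, $p_\gamma=-P_{-\gamma}$ and $\partial_\gamma=hD_\gamma$.

A *weight* is a $k$-algebra map $\lambda:A\to k$, and $A_\lambda$ is the local ring at $\lambda$. We have
$$s_\gamma\lambda=\lambda\iff p_\gamma(\lambda)=0. \tag{1}$$
Indeed $f-s_\gamma(f)=p_\gamma\partial_\gamma(f)$, and $\partial_\gamma(f)$ is a unit when $f=e^x$ or $f=x$ with $\langle x,\check\gamma\rangle=1$.

Denomme's algebras are direct sums over $W$-orbits of weights, so fix one orbit $\Lambda$. Put
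$$B=\bigoplus_{\lambda\in\Lambda}A_\lambda1_\lambda\ \subset\ L=\bigoplus_{\lambda\in\Lambda}K1_\lambda,\qquad E_\gamma=\sum_{s_\gamma\lambda=\lambda}1_\lambda .$$
The group acts by $w(f1_\lambda)=w(f)1_{w\lambda}$. Each $\partial_\gamma$ preserves $B$: in $(1-E_\gamma)B$ the element $p_\gamma$ is a unit, and in $E_\gamma B$ denominators can be chosen $s_\gamma$-invariant.

Call $f\in B$ *regular* if all its components are nonzero. Write $N(f)=\prod_{w\in W}w(f)$.

For distinct $\alpha,\beta\in\Pi$, let $W_{\alpha\beta}=\langle s_\alpha,s_\beta\rangle$ have order $2m$ and longest element $w_{\alpha\beta}$. Write
$$\operatorname{br}_{\alpha\beta}(x)=(\cdots x_\beta x_\alpha)-(\cdots x_\alpha x_\beta),$$
with $m$ alternating factors in each product. A weight is *standard* for $\{\alpha,\beta\}$ if its stabilizer in $W_{\alpha\beta}$ is generated by a subset of $\{s_\alpha,s_\beta\}$. It is *non-parabolic* if its $W_{\alpha\beta}$-orbit contains no standard weight.

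### 2.2. The localized Hecke algebra

The algebra $\dot H$ is generated by $B$ and elements $T_\alpha$ $(\alpha\in\Pi)$, with relations

- **(H1)** $T_\alpha f-s_\alpha(f)T_\alpha=c_\alpha\partial_\alpha(f)$ for $f\in B$;
- **(H2)** $T_\alpha^2=(q_\alpha-1)T_\alpha+q_\alpha$;
- **(H3)** $\operatorname{br}_{\alpha\beta}(T)=0$.

We use two classical facts in the skew group ring $K\rtimes W$. They hold for every reduced root datum.

- The $\partial_\alpha$ satisfy $\partial_\alpha^2=h\partial_\alpha$ and the braid relations [BGG, Dem].
- The elements $q_\alpha s_\alpha+c_\alpha\partial_\alpha$ satisfy (H2) and (H3). They give the polynomial representation of the Hecke algebra; see [Lu].

These facts are usually stated for operators over $\mathbb Z$ with indeterminate parameters. There $W$ acts faithfully, so they are identities in the skew group ring by Dedekind's lemma. Their denominators are products of the $p_\gamma$, so they specialize to $k$.

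Relation (H1) is immediate for the second family. We therefore get a homomorphism $\dot H\to L\rtimes W$ with
$$T_\alpha\mapsto q_\alpha s_\alpha+c_\alpha\partial_\alpha\;=\;q_\alpha+(c_\alpha-q_\alpha p_\alpha)\partial_\alpha\;=\;c_\alpha/p_\alpha+\zeta_\alpha s_\alpha. \tag{2}$$
The usual elements $T_w$ span $\dot H$ over $B$. The image of $T_w$ is $w$ times a unit of $L$, plus shorter terms. Hence
$$\dot H=\bigoplus_{w\in W}T_wB\ \subset\ L\rtimes W. \tag{3}$$
This is the $\Lambda$-summand of Denomme's localized Hecke algebra.

### 2.3. The quiver Hecke algebra

A *normalization* is a family $F_\alpha=\sum_\lambda F_\alpha^\lambda1_\lambda$ $(\alpha\in\Pi)$, with each $F_\alpha^\lambda$ a rational function of $p_\alpha$, such that:

- **(F1)** $F_\alpha^\lambda=1$ if $s_\alpha\lambda=\lambda$, and $F_\alpha^\lambda/\zeta_\alpha\in A_\lambda^\times$ otherwise;
- **(F2)** $w(F_\alpha)=F_{w\alpha}$ whenever $w\in W_{\alpha\beta}$ and $w\alpha\in\Pi$.

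The only $w\ne1$ in (F2) is $w_{\alpha\beta}s_\alpha$. Normalizations always exist: take $F_\alpha^\lambda=\zeta_\alpha$ whenever $s_\alpha\lambda\neq\lambda$. The elements
$$G_\alpha=F_\alpha\,s_\alpha(F_\alpha),\qquad z=N\Big(\prod_{\alpha\in\Pi}F_\alpha\Big)$$
lie in $B$ and are regular.

Let $\widetilde Q$ be generated by $B$ and elements $r_\alpha$ $(\alpha\in\Pi)$ with the following relations, where $\hat r_\alpha=(z/F_\alpha)r_\alpha$:

- **(Q1)** $r_\alpha f-s_\alpha(f)r_\alpha=E_\alpha\partial_\alpha(f)$ for $f\in B$;
- **(Q2)** $r_\alpha^2=hE_\alpha r_\alpha+(1-E_\alpha)G_\alpha$;
- **(Q3)** $\operatorname{br}_{\alpha\beta}(r)1_\lambda=0$ if $\lambda$ is standard for $\{\alpha,\beta\}$;
- **(Q4)** $\operatorname{br}_{\alpha\beta}(\hat r)1_\lambda=0$ if $\lambda$ is non-parabolic for $\{\alpha,\beta\}$.

By (Q1), $r_\alpha1_\lambda=1_{s_\alpha\lambda}r_\alpha$. These elements are Denomme's arrows $r_\alpha^\lambda$.

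Call $y\in\widetilde Q$ *torsion* if $yf=0$ for some regular $f\in B$. In that case $yN(f)=0$, and $N(f)$ is central by (Q1). So the torsion elements form a two-sided ideal. The *quiver Hecke algebra* $Q$ is the quotient by this ideal. It has no nonzero torsion.

**Theorem 1.** *For every normalization there is an isomorphism $\pi:Q\to\dot H$ that is the identity on $B$ and satisfies*
$$\pi(r_\alpha1_\lambda)=\begin{cases}(c_\alpha-q_\alpha p_\alpha)^{-1}(T_\alpha-q_\alpha)1_\lambda& \text{if } s_\alpha\lambda=\lambda,\\[2pt] (F_\alpha/\zeta_\alpha)\,1_{s_\alpha\lambda}T_\alpha1_\lambda&\text{if } s_\alpha\lambda\ne\lambda.\end{cases}\tag{4}$$
*This remains true if (Q3) and (Q4) are imposed at only some of the indicated weights, provided that for each pair $\{\alpha,\beta\}$ these weights meet every $W_{\alpha\beta}$-orbit in $\Lambda$.*

## 3. Proof of Theorem 1

### 3.1. The map exists

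In $L\rtimes W$ put
$$\bar r_\alpha=E_\alpha\partial_\alpha+(1-E_\alpha)F_\alpha s_\alpha .$$
The last two expressions in (2) give $T_\alpha=a_\alpha+b_\alpha\bar r_\alpha$, where
$$a_\alpha=E_\alpha q_\alpha+(1-E_\alpha)\frac{c_\alpha}{p_\alpha},\qquad b_\alpha=E_\alpha(c_\alpha-q_\alpha p_\alpha)+(1-E_\alpha)\frac{\zeta_\alpha}{F_\alpha}.$$
By (1) and (F1), $a_\alpha\in B$ and $b_\alpha\in B^\times$. Thus $\bar r_\alpha\in\dot H$, and $\bar r_\alpha1_\lambda$ is the right side of (4).

The $\bar r_\alpha$ satisfy (Q1) and (Q2), since $E_\alpha$ commutes with $s_\alpha$ and $\partial_\alpha^2=h\partial_\alpha$.

For the braid relations fix $\alpha\neq\beta$. By (F2), $F$ extends $W_{\alpha\beta}$-equivariantly to all roots $\gamma$ of their rank-two system. Put
$$\rho_\gamma=E_\gamma s_\gamma\partial_\gamma+(1-E_\gamma)F_{-\gamma}.$$
Then $\bar r_\gamma=s_\gamma\rho_\gamma$ for $\gamma=\alpha,\beta$. Also $w\rho_\gamma w^{-1}=\rho_{w\gamma}$ for $w\in W_{\alpha\beta}$, and $\rho_\gamma$ commutes with every $1_\lambda$.

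List the positive roots of the rank-two system in angular order: $\gamma_1=\alpha,\ \gamma_2=s_\alpha\beta,\ \dots,\ \gamma_m=\beta$. Moving the reflections to the left turns $\operatorname{br}_{\alpha\beta}(\bar r)1_\lambda=0$ into
$$\rho_{\gamma_m}\cdots\rho_{\gamma_1}1_\lambda=\rho_{\gamma_1}\cdots\rho_{\gamma_m}1_\lambda. \tag{5}$$
Let $R_\lambda$ be the root subsystem $\{\pm\gamma_i:s_{\gamma_i}\lambda=\lambda\}$. In (5), the factor $\rho_\gamma$ acts as $s_\gamma\partial_\gamma$ if $\gamma\in R_\lambda$, and as the function $F_{-\gamma}$ otherwise. So (5) holds in each of the following situations.

1. *$R_\lambda$ is empty.* All factors are functions, and they commute.
2. *$R_\lambda=\{\pm\alpha\}$, or symmetrically $\{\pm\beta\}$.* The reflection $s_\alpha$ permutes $\gamma_2,\dots,\gamma_m$. Hence $\prod_{i>1}F_{-\gamma_i}1_\lambda$ is $s_\alpha$-invariant and commutes with $s_\alpha\partial_\alpha$.
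3. *Every function factor equals $1$.* Only the positive roots of $R_\lambda$ contribute, in angular order. If there is at most one, (5) is trivial. Otherwise the same rewriting identifies (5) with the braid relation for the operators $\partial$ of the root system $R_\lambda$.

This proves (Q3); a weight fixed by all of $W_{\alpha\beta}$ falls under case 3.

For (Q4), note that $(z/F_\alpha)\bar r_\alpha=z\,(E_\alpha\partial_\alpha+(1-E_\alpha)s_\alpha)$ and that $z$ is central. The argument above with $F$ replaced by $1$ puts every weight in case 3, which proves (Q4).

By (3), $\dot H$ has no torsion. Hence $r_\alpha\mapsto\bar r_\alpha$ defines $\pi$.

### 3.2. The inverse exists

Put $t_\alpha=a_\alpha+b_\alpha r_\alpha\in Q$, so that $\pi(t_\alpha)=T_\alpha$. Since $b_\alpha$ is a unit, $B$ and the $t_\alpha$ generate $Q$. It suffices to show that the $t_\alpha$ satisfy (H1)–(H3), for then $T_\alpha\mapsto t_\alpha$ is inverse to $\pi$.

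Choose one reduced word for each $w\in W$, let $t_w$ be the corresponding product, and put $M=\sum_wt_wB$. By (3),
$$\pi\text{ is injective on }M. \tag{6}$$

**Relations (H1) and (H2).** By (Q1), the difference of the two sides of (H1) lies in $B\subset M$. By (Q1) and (Q2), $B+Br_\alpha=B+t_\alpha B$ is a subring, so the difference of the two sides of (H2) also lies in $M$. Both differences are killed by $\pi$, so both vanish by (6).

**Relation (H3) at one weight.** Put $D=\operatorname{br}_{\alpha\beta}(t)$, naming $\alpha,\beta$ so that $t_{w_{\alpha\beta}}=\cdots t_\alpha t_\beta$. Let $\lambda$ be a weight at which (Q3) or (Q4) is imposed. That relation has the form $\operatorname{br}_{\alpha\beta}(x)1_\lambda=0$, where $x_\gamma\in u_\gamma t_\gamma+B$ and $u_\gamma\in B$ is regular.

Expand $\operatorname{br}_{\alpha\beta}(x)$ and move the coefficients to the right using (H1). The coefficient $f$ of the length-$m$ word $\cdots t_\beta t_\alpha$ is a product of conjugates of $u_\alpha$ and $u_\beta$, so it is regular. The other word of length $m$ lies in $M$. So do all shorter words: (H2) reduces them to alternating words of length less than $m$, and each of those is the unique reduced word of its element. Therefore
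$$0=D1_\lambda f+y\qquad\text{with } y\in M.$$
Since $\pi(D)=0$, we get $\pi(y)=0$, and so $y=0$ by (6). As $Q$ has no torsion, $D1_\lambda=0$.

**Relation (H3) at every weight.** Write $D=Ut_\alpha-t'U$, where $U=\cdots t_\alpha t_\beta$ has $m-1$ factors. Here $t'=t_\alpha$ if $m$ is even and $t'=t_\beta$ if $m$ is odd. In both cases $t'$ and $t_\alpha$ satisfy the same quadratic relation. Hence
$$Dt_\alpha+t'D=Ut_\alpha^2-t'^2U=(q_\alpha-1)D. \tag{7}$$
Suppose $D1_\lambda=0$ and $\mu=s_\alpha\lambda\ne\lambda$. By (7), $Dt_\alpha1_\lambda=0$. Using (Q2),
$$0=Dt_\alpha1_\lambda r_\alpha=D1_\lambda a_\alpha r_\alpha+Db_\alpha r_\alpha^21_\mu=D1_\mu\,b_\alpha G_\alpha .$$
Since $b_\alpha G_\alpha$ is regular, $D1_\mu=0$. The same argument applies to $s_\beta$.

Thus the set of $\lambda$ with $D1_\lambda=0$ is $W_{\alpha\beta}$-stable and meets every orbit. It is all of $\Lambda$, so $D=0$.

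### 3.3. The case of a vanishing root

Suppose $h=0$, $\operatorname{char}k=2$ and some root lies in $2X$. Then $\partial_\alpha$ means the reduction of the integral operator.

Pass to $X'=X\oplus\mathbb ZR$, with roots $(\gamma,\gamma)$ and coroots $(\check\gamma,0)$. No root of this datum vanishes modulo $2$. Pull back $\Lambda$ along $X'\to X$, and define $F'$ by the same rational functions as $F$.

The lattice $X_0=0\oplus\mathbb ZR$ is fixed by $W$ and is central in $\dot H'$. We have $B=B'/(X_0)$ and $\dot H=\dot H'/(X_0)$. So the operators $\partial_\alpha$, the basis $T_w$ and the relations proved in §3.1 all descend. Symmetric functions of the $w(f)$, such as $N(f)$, lift to invariants. They are therefore still killed by every $\partial_\alpha$, and are central. Section 3.2 now applies unchanged. ∎

Denomme's PBW theorem for these algebras is now a consequence: the products $r_w$ form a basis over $B$, by triangularity with the $T_w$.

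## 4. Denomme's formulation

Denomme calls $(\alpha,\lambda)$ *exceptional* if $s_\alpha\lambda\neq\lambda$ and $\lambda$ is non-parabolic for some $\{\alpha,\beta\}$. Put
$$F_\alpha^\lambda=\begin{cases}1&\text{if $s_\alpha\lambda=\lambda$ or $(\alpha,\lambda)$ is exceptional},\\ \zeta_\alpha&\text{otherwise.}\end{cases}\tag{8}$$
The components of $G_\alpha$ are then, respectively, $1$ and
$$\zeta_\alpha\zeta_{-\alpha}=(q_\alpha p_\alpha-c_\alpha)(p_\alpha+c_\alpha)p_\alpha^{-2}\neq1 .$$
This is his datum $G$, and (4) is his map. His algebra $\mathscr H(G)$ is defined, modulo torsion, by (Q1)–(Q3) and

- **(Q4′)** $\operatorname{br}_{\alpha\beta}(r)1_\lambda=0$ if $\lambda$ is non-parabolic and fixed by $s_\alpha$ or $s_\beta$.

His Theorem 3.1.1 asserts that $G$ satisfies his four axioms, and that (4) defines an isomorphism $\mathscr H(G)\to\bigoplus_\Lambda\dot H$.

Three of the axioms hold by construction. The remaining one says $w(G_\alpha)=G_{w\alpha}$ for $w=w_{\alpha\beta}s_\alpha$, which for (8) is equivalent to (F2). By (3), formula (4) takes values in $\dot H$ exactly when (F1) holds. So (F1) and (F2) say only that his algebra and his formula are defined.

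**Corollary 2.**

*(a) Denomme's theorem holds as printed if and only if (8) satisfies (F1) and (F2) on every orbit. This is the case if $R$ is simply laced, or if $h=0$ and $\operatorname{char}k\neq2,3$.*

*(b) Enlarge the set of exceptional pairs to include every pair $(\alpha,\lambda)$, $\alpha\in\Pi$, that is $W$-conjugate to an exceptional one. Then his theorem holds for every root datum whenever its formula is defined, that is, whenever (F1) holds. This is the case if $(1+q_\alpha)(1+q_\alpha+q_\alpha^2)\ne0$ for all $\alpha$.*

*Proof.* Necessity in (a) was just noted, and in (b) condition (F2) is automatic. So assume (F1) and (F2).

On a non-parabolic $W_{\alpha\beta}$-orbit we have $F_\alpha=F_\beta=1$. There $\operatorname{br}_{\alpha\beta}(\hat r)1_\lambda=\operatorname{br}_{\alpha\beta}(r)1_\lambda z^m$, so (Q4) and (Q4′) agree modulo torsion. By Theorem 1, it suffices to show that (Q4′) is imposed somewhere on each such orbit. Equivalently, each non-parabolic $\lambda$ must be fixed by a reflection of $W_{\alpha\beta}$.

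View $\lambda$ in $Y\otimes\Gamma$, where $\Gamma$ is $k^\times$ if $h\neq0$ and $k$ if $h=0$, written additively. Its stabilizer contains a rotation $w\ne1$. Write $w=s_\gamma s_\delta$ with $\check\gamma$ a short coroot of the rank-two system. Then $s_\gamma\lambda=s_\delta\lambda$, that is,
$$\check\gamma\otimes\lambda(\gamma)=\check\delta\otimes\lambda(\delta).$$
Unless $m=6$ and $w=w_{\alpha\beta}$, the coroots $\check\gamma,\check\delta$ form a basis of the direct summand $\mathbb Z\check\alpha+\mathbb Z\check\beta$ of $Y$. Then $\lambda(\gamma)=\lambda(\delta)=0$, and both reflections fix $\lambda$.

In the remaining case $2\lambda(\alpha)=2\lambda(\beta)=0$. If $\Gamma$ has at most one element of order $2$, then $\lambda$ kills one of the roots $\alpha,\beta,\alpha+\beta$, as required. Otherwise $h=0$ and $\operatorname{char}k=2$. Then $w_{\alpha\beta}$ fixes every weight, so a weight $\mu$ with $\mu(\alpha)=c_\alpha$ is exceptional and is a zero of $\zeta_\alpha$. This contradicts (F1). The isomorphism is proved.

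It remains to check the sufficient conditions. If $m\le3$, then $s_\gamma$ and $s_\delta$ generate $W_{\alpha\beta}$, so no weight is non-parabolic. In general we may take $w$ of prime order $\ell\in\{2,3\}$. Summing over its powers gives $\ell\lambda(\alpha)=\ell\lambda(\beta)=0$.

If $h=0$ and $6\neq0$, it follows that no weight is non-parabolic. If $h\ne0$, then $\zeta_\alpha$ vanishes only where $e^\alpha=q_\alpha$. At an exceptional pair this would force $q_\alpha^\ell=1$ with $q_\alpha\ne1$. ∎

When (F1) fails for (8), Theorem 1 still gives a presentation, using any normalization.

**The correction is necessary.** Take $k=\mathbb C$, $h\neq0$ and $\mathrm{Sp}_6$, with simple roots $\alpha=\epsilon_1-\epsilon_2$, $\beta=\epsilon_2-\epsilon_3$ and $2\epsilon_3$. Consider the weights
$$\lambda=(1,-1,2),\qquad \mu=s_\alpha s_\beta\lambda=(2,1,-1)\qquad\text{in }(\mathbb C^\times)^3 .$$
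The pair $(\beta,\mu)$ is exceptional and $(\alpha,\lambda)$ is not. So $G_\beta^\mu=1\ne G_\alpha^\lambda$, and (F2) fails.

The printed presentation actually collapses here. Two applications of (Q3) give $r_\alpha r_\beta r_\alpha^21_\lambda=r_\beta^2r_\alpha r_\beta1_\lambda$, that is,
$$r_\alpha r_\beta1_\lambda\,(G_\alpha^\lambda-1)=0 .$$
Multiplying on the left by $r_\beta r_\alpha$ shows that $1_\lambda$ is torsion, hence zero. If $q_\beta=-1$, condition (F1) also fails, at $(\beta,\mu)$.

## 5. The grading

Let $h=0$. The degenerate affine Hecke algebra $\mathbb H$ is given by (H1)–(H3) with $A$ in place of $B$. Use the normalization
$$F_\alpha^\lambda=c_\alpha-\alpha\ \text{ if }\lambda(\alpha)=c_\alpha,\qquad F_\alpha^\lambda=1\ \text{ otherwise}.$$
Then $G$ is the polynomial datum of [Den, §3.2].

Grade $B^0=\bigoplus_\lambda A1_\lambda$ by $\deg\,(x-\lambda(x))1_\lambda=2$ for $x\in X$, and let $B^0_+$ be its positive part. As in [Den], let $\mathcal H\subset Q$ be generated by $B^0$ and the $r_\alpha$. Relation (Q4), which Denomme omits here, is vacuous outside characteristics $2$ and $3$.

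The central elements $N(f)$, $f\in A$, separate orbits. So every finite-dimensional $\mathbb H$-module whose weights are defined over $k$ is a direct sum of modules with weights in a single orbit.

**Theorem 3.**

*(a) $\mathcal H$ is presented over $B^0$ by (Q1)–(Q4) modulo torsion. It is graded, with $\deg r_\alpha1_\lambda=-2$ if $s_\alpha\lambda=\lambda$ and $\deg r_\alpha1_\lambda=\frac12\deg G_\alpha1_\lambda$ otherwise.*

*(b) The category of finite-dimensional $\mathbb H$-modules with weights in $\Lambda$ is equivalent to that of finite-dimensional $\mathcal H$-modules on which $B^0_+$ acts nilpotently.*

*(c) Let $Z_+=B^0_+\cap Z(\mathcal H)$. Every simple module in (b) factors through the finite-dimensional graded algebra $\mathcal H/Z_+\mathcal H$. It has a grading, unique up to shift and isomorphism.*

*Proof.* (a) Let $\widetilde{\mathcal H}$ be given by (Q1)–(Q4) over $B^0$. Inverting the central elements $N(f)$, for $f\in B^0\cap B^\times$, turns $B^0$ into $B$ and $\widetilde{\mathcal H}$ into $\widetilde Q$. Hence the kernel of $\widetilde{\mathcal H}\to Q$ is the torsion, and $Q$ is a central localization of $\mathcal H$.

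After multiplication by $1_\lambda$, relations (Q1) and (Q2) are homogeneous. The degrees of $r_\alpha1_\lambda$ and $\hat r_\alpha1_\lambda$ depend only on $\lambda(\alpha)/c_\alpha$. The two words in (Q3) or (Q4) run through the same numbers $\lambda(\gamma_i)/c_{\gamma_i}$ in opposite orders, so these relations are homogeneous too. Finally, the torsion submodule of the graded module $\widetilde{\mathcal H}1_\lambda$ over the graded domain $A1_\lambda$ is graded.

(b) Let $J$ be the Jacobson radical of $B$. Every finite-dimensional $B$-module is killed by some $J^n$. By the Chinese remainder theorem, $B=A+J^n$, and finite-dimensional modules of the following three kinds are the same: $B$-modules, $A$-modules with weights in $\Lambda$, and $B^0$-modules on which $B^0_+$ is nilpotent.

On an $\mathbb H$-module killed by $J^n$, relation (H1) holds for $f\in A$. It also holds for $f\in J^{n+1}$, because the Leibniz rule gives $\partial_\alpha(J^{n+1})\subset J^n$. So it holds for all $f\in B$.

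The first category is therefore that of finite-dimensional $\dot H$-modules. By the localization in (a), the second is that of finite-dimensional $Q$-modules. Apply Theorem 1.

(c) The elements of $Z_+$ are central and act nilpotently, so they kill a simple module. Each $f\in B^0_+$ is a root of $\prod_w(\xi-w(f))$, whose lower coefficients lie in $Z_+$. Thus $B^0_+$ is nilpotent in $\mathcal H/Z_+\mathcal H$. This algebra is then a quotient of $\dot H$ in which some $J^n$ vanishes, so it is finite-dimensional by (3). Simple modules over a finite-dimensional $\mathbb Z$-graded algebra have gradings, unique up to shift and isomorphism [GG]. ∎

### A complement: symmetric graded characters

As a further application, Denomme states that the graded characters can be made symmetric. His argument assumes that weight multiplicities determine simple modules. Here is a direct proof in characteristic zero, using the spanning set of the cocenter from Ciubotaru–He [CH]. I make no claim about this application in positive characteristic.

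**Proposition 4.** *If $\operatorname{char}k=0$, each simple module $V$ in Theorem 3 has a grading in which every $1_\lambda V$ has graded dimension invariant under $v\mapsto v^{-1}$.*

*Proof.* Let $\dagger$ be the anti-involution of $L\rtimes W$ fixing $L$ and every $s_\alpha$. For a $W$-equivariant family $u_\gamma\in L^\times$, put $\theta=\prod_{\gamma>0}u_\gamma$. The map $y\mapsto\theta y^\dagger\theta^{-1}$ fixes $L$ and each $u_\alpha s_\alpha$, since $\theta/u_\alpha$ is $s_\alpha$-invariant.

The formulas for $F_\gamma$ and $b_\gamma$ make sense for all roots. Taking $u_\gamma=\zeta_\gamma$ gives an anti-involution $*$ fixing the $T_\alpha$. Taking $u_\gamma=\zeta_\gamma/b_\gamma$ gives a graded anti-involution $\iota$ of $\mathcal H$ fixing the $r_\alpha$. They differ by conjugation by a unit of $B$, so they define isomorphic duals of $V$.

Consider $T_wf\in\mathbb H$ modulo commutators and terms of lower polynomial degree. By conjugating, we may assume that $w$ lies in a standard parabolic subgroup $W_I$ having the same fixed space $P\subset X\otimes k$ as $w$. Commutators with $X$ reduce $f$ modulo $(1-w^{-1})X$, so we may also assume $f\in S(P)$. By induction on degree, such elements span $\mathbb H/[\mathbb H,\mathbb H]$.

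For these elements, $f$ commutes with $W_I$. Moreover $w$ is conjugate to $w^{-1}$ in $W_I$, as in every finite Coxeter group [GP, Corollary 3.2.14]. So $*$ is trivial on $\mathbb H/[\mathbb H,\mathbb H]$. Thus $V$ and its dual have the same traces, and are isomorphic. By Theorem 3(c), all the $1_\lambda V$ are symmetric about one common degree $n/2$, with $n\in\mathbb Z$.

Put $\nu(\lambda)=\#\{\gamma>0:\lambda(\gamma)=c_\gamma\}$. Then $\deg r_\alpha1_\lambda\equiv\nu(\lambda)+\nu(s_\alpha\lambda)\pmod 2$, so $1_\lambda\mathcal H1_\lambda$ lies in even degrees. A nonzero $1_\lambda V$ is simple over this algebra, so its degrees all have one parity. Hence $n$ is even, and we shift by $n/2$. ∎
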